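\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathrm g}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\Z}{\mathsf Z}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\zz}{\mathsf z}
\newcommand{\m}{\mathfrak m}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
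\title[Sharp loss in abstract Strichartz estimates]{The Sharp Loss of Derivatives in Abstract Strichartz Estimates for Perturbed Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compactly perturbed wave equation, local energy decay with a loss of $\ep$ derivatives is shown to be equivalent to the abstract $L^p_t$ Strichartz estimates with a loss of $\ep/p$ derivatives. We then show that the loss cannot be removed for Lebesgue norms, even under very mild trapping. In every dimension $n\ge3$ we construct a smooth metric whose resolvent loses only a power of a logarithm, and for which the lossless Strichartz estimates hold locally in time but fail globally.
\end{abstract}
\maketitle

\section{Introduction and Main Result}

We determine how many derivatives are lost in the global Strichartz estimates for a perturbed wave equation whose local energy decays with a loss of $\ep$ derivatives. For $\ep=0$, abstract estimates of this kind are due to Hidano, Metcalfe, Smith, Sogge and Zhou \cite{HMSSZ}, building on \cite{SS,B03,M}. Yu \cite{Yu} extended them to trapping geometries. We go beyond Yu's theorem in three respects. First, we lower the loss in an $L^p_t$ estimate from $\ep$ to $\ep/p$. We also enlarge the range of Sobolev indices, and include $n=2$ and, for Lebesgue norms, the endpoint $p=2$. Second, we prove the converse, so that $\ep/p$ is the exact loss on every exterior domain (Section 3). Third, we disprove the natural guess that the loss disappears for Lebesgue norms when $\ep$ may be taken arbitrarily small (Section 4).

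Let $\Omega\subset\R^n$ be connected, with smooth boundary and with $\R^n\setminus\Omega$ a compact subset of $\{|x|<R\}$. Let $\g$ be a smooth metric on $\overline\Omega$, Euclidean for $|x|\ge R$. The equation is
\begin{equation}\label{eq}
\begin{cases}
(\partial_t^2-\Delta_\g)u=F&\text{on }\R_+\times\Omega,\\
u|_{t=0}=f,\quad\partial_tu|_{t=0}=g,\\
Bu=0&\text{on }\R_+\times\partial\Omega,
\end{cases}
\end{equation}
with $B$ the Dirichlet or the Neumann condition. If $n=2$ we require the Dirichlet condition and $\partial\Omega\ne\emptyset$. Write $L=-\Delta_\g$ with this boundary condition, $\Lambda=\sqrt L$, and
\begin{gather*}
\|h\|_{H^s_B}=\|\la\Lambda\ra^sh\|_{L^2},\qquad
\|h\|_{\tilde H^\gamma_\sigma}=\|\Lambda^\gamma\la\Lambda\ra^\sigma h\|_{L^2},\\
\|(f,g)\|_{\gamma,\sigma}=\|f\|_{\tilde H^\gamma_\sigma}+\|g\|_{\tilde H^{\gamma-1}_\sigma}.
\end{gather*}
For $|\gamma|<n/2$ these are the spaces of \cite{Yu}. The following assumption makes sense for any $\ep\ge0$.

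\medskip\noindent\textbf{Hypothesis B$_\ep$.} For every $R_0$, if $f,g,F$ vanish for $|x|>R_0$, then
\begin{multline}\label{hyp}
\int_0^\infty\big(\|u\|^2_{H^1(|x|<R_0)}+\|\partial_tu\|^2_{L^2(|x|<R_0)}\big)dt\\
\ls\|f\|^2_{H_B^{1+\ep}}+\|g\|^2_{H_B^\ep}+\int_0^\infty\|F\|^2_{H_B^\ep}\,dt.
\end{multline}

\begin{rem}
Nontrapping geometries satisfy B$_0$ (see \cite{HMSSZ}), and Ikawa's configurations of convex obstacles \cite{Ik} satisfy B$_\ep$ for every $\ep>0$ (see \cite{Yu}). Degenerate hyperbolic trapping produces a definite polynomial loss \cite{CW}. Under geometric assumptions on a hyperbolic trapped set, the $L^p_tL^q_x$ estimates hold with no loss at all. This was shown by Burq, Guillarmou and Hassell \cite{BGH} for the Schr\"odinger equation, and by Lafontaine \cite{Laf} for waves outside Ikawa's obstacles. Here we assume nothing about the trapped set.
\end{rem}

We consider pairs of seminorms $X(\R^n)$, $X(\Omega)$ defined by duality: each is the supremum of $|\la h,\varphi\ra|$ over a fixed family of test functions $\varphi$. The two are assumed comparable on functions supported in $|x|\ge R+1$.

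\begin{defn}
Let $\eta\ge0$ and $0<S\le\infty$. As in \cite{Yu}, $(X,\gamma,\eta,p)$ is \emph{almost admissible} if, for some $A(S)\ge1$, free waves on $\R^n$ satisfy
\begin{equation}\label{mink}
\|u\|_{L^p_tX([0,S]\times\R^n)}\ls A(S)\big(\|u(0)\|_{\dot H^\gamma}+\|\partial_tu(0)\|_{\dot H^{\gamma-1}}\big),
\end{equation}
and solutions of \eqref{eq} with $F=0$ satisfy
\begin{equation}\label{loc}
\|u\|_{L^p_tX([0,1]\times\Omega)}\ls\|(f,g)\|_{\gamma,\eta}.
\end{equation}
\end{defn}

Our main estimate is the following.

\begin{thm}\label{main}
Let $n\ge2$, and let $(X,\gamma,\eta,p)$ be almost admissible with
\begin{equation}\label{range}
2<p<\infty,\qquad 1-\frac n2<\gamma\le\frac n2-\frac1p,
\end{equation}
the last inequality being strict if $n=2$. If B$_\ep$ holds, then solutions of \eqref{eq} with $F=0$ satisfy
\begin{equation}\label{se}
\|u\|_{L^p_tX([0,S]\times\Omega)}\ls A(S)\|(f,g)\|_{\gamma,0}+\|(f,g)\|_{\gamma,\eta+\ep/p}.
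\end{equation}
\end{thm}

\begin{rem}
The main theorem of \cite{Yu} requires $n\ge3$ and $-\frac{n-3}2\le\gamma<\frac{n-1}2$. Its loss is $\eta+\ep$ for small $\ep$, and $\eta+2\ep$ in general. For $n=2$ and $\ep=0$ the theorem of \cite{HMSSZ} covers only $\gamma=\frac12$, a restriction that \cite{SSW} works around by interpolation. The case $p=\infty$ needs no decay, since \eqref{loc} already gives it.

The upper limit in \eqref{range} cannot be raised in general. Take the Dirichlet problem outside the unit ball of $\R^3$, $1\le\gamma<\frac32$, and $\|h\|_X=\|\nabla h\|_{L^2(2<|x|<3)}$. For $0\neq\phi\in C_0^\infty(\R)$ and $\delta\to0$, the solution
\[
u=|x|^{-1}\big(\phi(\delta(t+|x|-1))-\phi(\delta(t-|x|+1))\big)
\]
has $L^p_tX$ norm on $\R\times\Omega$ comparable to $\delta^{1-1/p}$, and data of size $\delta^{\gamma-1/2}$.
\end{rem}

We record two corollaries, the first of which adds a forcing term.

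\begin{cor}\label{inhom}
Assume B$_\ep$, and let $(X,\gamma,\eta,p)$ and $(Y,1-\gamma,\eta,r)$ both satisfy the assumptions of Theorem \ref{main}. Then, on $[0,S]\times\Omega$,
\[
\|u\|_{L^p_tX}\ls A(S)\|(f,g)\|_{\gamma,\eta+\ep/p}+A(S)^2\big\|\la\Lambda\ra^{2\eta+\ep/p+\ep/r}F\big\|_{L^{r'}_tY'}.
\]
\end{cor}

\begin{proof}
The Christ--Kiselev lemma \cite{CK} says that if $\int K(t,s)F(s)\,ds$ is bounded from $L^a_t$ to $L^p_t$ (vector valued) and $a<p$, then so is $\int_{s<t}K(t,s)F(s)\,ds$. The dual of \eqref{se} for $Y$ is
\[
\Big\|\Lambda^{\gamma-1}\la\Lambda\ra^{-\eta-\ep/r}\int_0^Se^{\pm is\Lambda}F(s)\,ds\Big\|_{L^2}\ls A(S)\|F\|_{L^{r'}_tY'}.
\]
Apply this to $\la\Lambda\ra^{2\eta+\ep/p+\ep/r}F$, compose with \eqref{se} for $X$, and use $r'<p$.
\end{proof}

\begin{cor}\label{leb}
Assume B$_\ep$. Let $2\le p,q<\infty$,
\[
\frac2p+\frac{n-1}q\le\frac{n-1}2,\qquad\gamma=\frac n2-\frac nq-\frac1p,
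\]
and suppose that \eqref{loc} holds for $X=L^q$. Then, for $F=0$,
\[
\|u\|_{L^p_tL^q_x(\R_+\times\Omega)}\ls\|(f,g)\|_{\gamma,\eta+\ep/p}.
\]
\end{cor}

For $p>2$ this is Theorem \ref{main} combined with the free estimates \cite{KT}. The endpoint $p=2$, which \cite{Yu} leaves out, is treated at the end of Section 2.

\section{Proof of Theorem \ref{main}}

The solution is split into a part near the obstacle and a part far from it, as in \cite{SS,B03,HMSSZ,Yu}. The near part is measured in $L^p_t$ rather than $L^2_t$, and the far part will lose no derivatives.

A \emph{cutoff} is a function in $C_0^\infty(\R^n)$ that is constant on $|x|\le R$. Cutoffs are bounded on every $H^s_B$, and $H^s_B$ agrees with $H^s(\R^n)$ on functions supported in $|x|\ge R+1$. Fix a cutoff $\beta$ equal to $1$ for $|x|\le R+1$ and to $0$ for $|x|\ge R+2$. Put $|w|_\tau^2=\tau^2|w|^2+|\nabla w|^2$. Unlabelled norms are $L^2$ norms.

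We use the following classical facts \cite{LP,V,Wil,B98}. The resolvent $R(z)=(L-z^2)^{-1}$ extends continuously to $\Im z\ge0$ as a map $L^2_{comp}\to H^2_{loc}(\overline\Omega)$. For real $\tau\neq0$ it is smooth in $\tau$ and satisfies the outgoing radiation condition. For $a\in L^2(S^{n-1})$ and $\tau>0$ set
\begin{equation}\label{eig}
u^0_\tau=\frac{\tau^{\frac{n-1}2}}{(2\pi)^{n/2}}\int_{S^{n-1}}e^{i\tau x\cdot\omega}a(\omega)\,d\omega,\qquad
u_\tau=(1-\beta)u^0_\tau-R(\tau)[\Delta,\beta]u^0_\tau,
\end{equation}
and write $u_\tau=\mathcal F(\tau)^*a$. Then $f\mapsto a(\tau)=\mathcal F(\tau)f$ is unitary from $L^2(\Omega)$ to $L^2(\R_+\times S^{n-1})$ and turns $\Lambda$ into multiplication by $\tau$. Thus $e^{-it\Lambda}f=\int e^{-it\tau}u_\tau\,d\tau$, and
\begin{equation}\label{stone}
\mathcal F(\tau)^*\mathcal F(\tau)=\frac\tau{\pi i}\big(R(\tau)-R(-\tau)\big).
\end{equation}
For the free objects we have the bounds of Agmon and H\"ormander \cite{AH}. For $\tau\ge1$, the function $\tau^{-1}|u^0_\tau|_\tau$ is $O(\|a\|)$ in $L^2_{loc}$. For $G$ supported in a fixed ball, the free resolvent satisfies
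\begin{equation}\label{AH}
\int_{|x|<\varrho}|R_0(\tau)G|_\tau^2\ls\varrho\|G\|^2,\qquad\tau,\varrho\ge1.
\end{equation}

The first lemma controls outgoing solutions in a convex region. It is an elementary case of the principle that no loss occurs away from the trapped set \cite{CV,DV}.

\begin{lem}\label{mor}
Let $r$ be smooth on $\{r\ge r_0\}\subset\Omega$, with $r_0>0$, $|\nabla r|=1$, strictly convex level sets, and $r=|x|$ for large $|x|$. (One can always take $r=|x|$ and $r_0=R$.) Let $\varrho>r_0$ and $N>0$. For large $\tau$, $F\in L^2_{comp}$ and $w=R(\tau)F$,
\[
\E_\varrho:=\int_{r\ge\varrho}r^{-3}|w|_\tau^2\ls\int|F|\,|w|_\tau+\tau^{-N}\int_{r_0\le r\le\varrho}|w|_\tau^2.
\]
\end{lem}

\begin{proof}
Let $r_0\le\varrho_1<\varrho'<\varrho_2$. Choose $\varphi(r)$ constant for $r\le\varrho_1$, with $\varphi',\varphi''>0$ for $r>\varrho_1$, and equal to $\la r\ra$ for large $r$. Pair the equation with $\mathcal Mw=\nabla\varphi\cdot\nabla w+\frac12(\Delta_\g\varphi)w$. The radiation condition and Green's formula identify the term at infinity, and we get
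\[
\int\nabla^2\varphi(\nabla w,\nabla\bar w)-\tfrac14(\Delta_\g^2\varphi)|w|^2=\Re\int F\,\overline{\mathcal Mw}+\tau\Im\int\bar Fw.
\]
Here $\nabla^2\varphi\ge0$, $\nabla^2\varphi\gtrsim r^{-3}$ on $r\ge\varrho'$, and $|\Delta^2_\g\varphi|\ls r^{-3}$. Next pair the equation with $\kappa w$, where $\kappa$ is $r^{-3}$ smoothly cut off to $r\ge\varrho'$. The two identities give
\[
\E_{\varrho_2}\ls\int|F|\,|w|_\tau+\tau^{-2}\E_{\varrho_1}.
\]
Iterate along finitely many radii between $r_0$ and $\varrho$, and absorb $\tau^{-N}\E_\varrho$.
\end{proof}

We shall see that B$_\ep$ is equivalent to the bound
\begin{equation}\label{res}
\|\chi R(\tau)\chi\|_{L^2\to L^2}\ls\tau^{\ep-1}\qquad\text{for }\tau\ge1\text{ and every cutoff }\chi.
\end{equation}

\begin{lem}\label{ut}
Let $\chi$ be a cutoff and $s\in\R$.

\noindent i) For $\tau\le1$, $\|\chi u_\tau\|_{H^s_B}\ls\tau^{\frac{n-1}2}\|a\|$. Moreover,
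\begin{equation}\label{emb}
\|\chi h\|_{\tilde H^s_\eta}\ls\|h\|_{H^{s+\eta}_B}\qquad\text{if }s>-n/2.
\end{equation}
ii) Assume \eqref{res}. For $\tau\ge1$, $\|\chi u_\tau\|_{H^s_B}\ls\tau^{s+\ep/2}\|a\|$. If $\chi$ is supported in $|x|>R$, then $\|\chi u_\tau\|_{H^s_B}\ls\tau^s\|a\|$.

\noindent iii) Assume \eqref{res}. If $u=e^{\pm it\Lambda}f$, $2\le p<\infty$, $\eta\ge0$ and $\gamma\le\frac n2-\frac1p$, then
\begin{equation}\label{lp}
\|\chi u\|_{L^p_tH^{\gamma+\eta}_B}+\|\chi\partial_tu\|_{L^p_tH^{\gamma+\eta-1}_B}\ls\|f\|_{\tilde H^\gamma_{\eta+\ep/p}}.
\end{equation}
The same bounds hold for free waves, with $\ep=0$.
\end{lem}

\begin{proof}
Since $Lu_\tau=\tau^2u_\tau$, elliptic regularity gives $\|\chi u_\tau\|_{H^s_B}\ls\la\tau\ra^s\|\chi'u_\tau\|$ for a slightly larger cutoff $\chi'$. (For $s<0$, write $u_\tau=\tau^{-2}Lu_\tau$ repeatedly.) So for the bounds on $u_\tau$ it is enough to take $s=0$.

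i) The first bound follows from \eqref{eig}, as $R(\tau)$ is locally bounded. Its dual is $\|\mathcal F(\tau)\chi h\|\ls\tau^{\frac{n-1}2}\|h\|_{H^{s+\eta}_B}$. This gives \eqref{emb}, because $\int_0^1\tau^{2s+n-1}d\tau<\infty$.

ii) The first bound follows from \eqref{stone} and \eqref{res}. For the second we may assume that $\tau$ is large. Apply Lemma \ref{mor} to $F=[\Delta,\beta]u^0_\tau$, with $\varrho\in(R,R+1)$ so close to $R$ that $\chi$ is supported in $|x|\ge\varrho$. We have $\|F\|\ls\tau\|a\|$, and \eqref{res} gives $|w|_\tau=O(\tau^\ep\|F\|)$ in $L^2_{loc}$. Hence $\E_\varrho\ls\|F\|\E_\varrho^{1/2}+\|F\|^2$, and $\|\chi w\|\ls\|a\|$.

iii) Suppose that $f$ has spectrum in $[1,\infty)$. By ii) and Plancherel's theorem, \eqref{lp} holds for $p=2$. It holds for $p=\infty$ by unitarity, and we interpolate. Now suppose that $f$ has spectrum in $[0,1]$. Sobolev's inequality in $t$ and i) give, for every $s$,
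\[
\|\chi u\|_{L^p_tH^s_B}\ls\big\||D_t|^{\frac12-\frac1p}\chi u\big\|_{L^2_tH^s_B}\ls\|\tau^{\frac n2-\frac1p}a\|\le\|\tau^\gamma a\|.
\]
The same arguments apply to $\partial_tu$, and to $u^0_\tau$ in place of $u_\tau$.
\end{proof}

\begin{lem}\label{equiv}
Hypothesis B$_\ep$ is equivalent to \eqref{res}.
\end{lem}

\begin{proof}
By Plancherel's theorem, \eqref{hyp} with $f=g=0$ is equivalent to
\begin{equation}\label{res2}
\|R(\tau)F\|_{H^1(\cB)}+|\tau|\,\|R(\tau)F\|_{L^2(\cB)}\ls\|F\|_{H^\ep_B}
\end{equation}
for all real $\tau$, all balls $\cB$ and all $F$ supported in $\cB$. This always holds for $|\tau|\le1$, and by conjugation we may take $\tau\ge1$. Choose an even function $\psi$ with $\hat\psi\in C_0^\infty$ and $\psi(1)=1$, vanishing at $0$ to an order larger than $\ep$. Then
\[
R(\tau)F=R(\tau)\psi(\Lambda/\tau)F+\frac{1-\psi(\Lambda/\tau)}{L-\tau^2}F,
\]
and the last multiplier is $O((L+\tau^2)^{-1})$. By finite speed of propagation, $\psi(\Lambda/\tau)F$ is supported in a fixed larger ball. Also
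\[
\|\psi(\Lambda/\tau)F\|_{H^\ep_B}\ls\tau^\ep\|F\|,\qquad\|\psi(\Lambda/\tau)F\|\ls\tau^{-\ep}\|F\|_{H^\ep_B}.
\]
So \eqref{res2} and \eqref{res} are equivalent, the gradient being recovered from the equation. Finally, under \eqref{res} the contribution of $(f,g)$ to \eqref{hyp} is bounded by \eqref{lp} with $p=2$ and $\gamma=\eta=\frac12$, followed by \eqref{emb}.
\end{proof}

The far part of the solution involves the free retarded operator
\[
\cR G(t)=\int_{-\infty}^t\frac{\sin(t-s)|D|}{|D|}G(s)\,ds,\qquad|D|=\sqrt{-\Delta}.
\]
Frequency localization in time is what allows the range \eqref{range} in the next estimate.

\begin{prop}\label{far}
Assume \eqref{mink}, with $p,\gamma$ as in Theorem \ref{main}. Let $G=\int e^{-it\tau}G_\tau\,d\tau$ be supported in a fixed ball, with $G_\tau$ smooth and compactly supported in $\tau>0$. Suppose that for every $s$
\begin{equation}\label{G}
\|G_\tau\|_{H^s}\ls\tau^{\frac{n-1}2}\alpha(\tau)\quad(\tau\le1),\qquad\|G_\tau\|_{H^s}\ls\tau^{s+1}\alpha(\tau)\quad(\tau\ge1).
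\end{equation}
If $n=2$, suppose also that $|\int G_\tau\,dx|\ls\tau^{1/2}\alpha(\tau)/\log(2/\tau)$ for $\tau\le1$. Then
\[
\|\cR G\|_{L^p_tX([0,S]\times\R^n)}\ls A(S)\|\tau^\gamma\alpha\|_{L^2}.
\]
\end{prop}

\begin{proof}
Let $P_\nu$, $\nu\in2^{\mathbb Z}$, be Littlewood--Paley projections to $\nu/2\le|\xi|\le2\nu$.

\emph{Nonresonant pieces.} Let $z=P_\nu z'$ for some $z'(t,x)$. Let $I\subset[0,S]$ be contained in an interval $I^*$ of length $1/\nu$. Apply \eqref{mink} to Duhamel's formula for $\partial_t+i|D|$, started at $t_0\in I^*$, and average in $t_0$. This gives
\[
\|z\|_{L^p(I)X}\ls A(S)\nu^\gamma\int_{I^*}\big(\nu\|z\|+\|\partial_tz\|\big)dt.
\]
Use H\"older's inequality, sum over the intervals, and then use Sobolev's inequality in $t$:
\[
\|z\|_{L^p_tX}\ls A(S)\nu^{\gamma+\frac1p-1}\big\|(\nu+|D_t|)|D_t|^{\frac12-\frac1p}z\big\|_{L^2_{t,x}}.
\]
The multiplier of $\cR$ is $(|\xi|^2-\tau^2)^{-1}$ off the cone. Hence, if $G_\tau=0$ for $\nu/4<\tau<4\nu$,
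\begin{equation}\label{nonres}
\|P_\nu\cR G\|_{L^p_tX}\ls A(S)\nu^{\gamma+\frac1p-1}\Big\|\frac{\tau^{\frac12-\frac1p}}{\nu+\tau}\|P_\nu G_\tau\|\Big\|_{L^2_\tau}.
\end{equation}

\emph{High spatial frequencies.} Split $G=G'+G''$ smoothly, with $\tau\ge\frac18$ in $G'$ and $\tau\le\frac14$ in $G''$. The dual of the free form of \eqref{lp} with $p=2$ gives
\[
\Big\|\int e^{\pm is|D|}P_{\ge1}G'(s)\,ds\Big\|_{\dot H^{\gamma-1}}\ls\|G'\|_{L^2_tH^{\gamma-1}}\ls\|\tau^\gamma\alpha\|.
\]
By \eqref{mink} and the Christ--Kiselev lemma, $P_{\ge1}\cR G'$ obeys the required bound. For $G''$ and $\nu\ge1$, \eqref{nonres} and \eqref{G} give $A(S)\nu^{-1}\|\tau^\gamma\alpha\|$, which is summable.

\emph{Low spatial frequencies.} Let $\nu<1$. For $h$ supported in our ball,
\[
\sup_{|\xi|\le2\nu}|\hat h(\xi)|\ls\|h\|_\nu:=\Big|\int h\Big|+\nu\|h\|_{H^{-2n}},
\]
and $\|\cdot\|_\nu$ is uniformly equivalent to a Hilbert norm. Let $m(\tau)=1/\log(2/\tau)$ if $n=2$ and $\tau\le1$, and $m(\tau)=1$ otherwise. Our assumptions give
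\[
\|G_\tau\|_\nu\ls\tau^{\frac{n-1}2}\la\tau\ra^{-n}(m(\tau)+\nu)\alpha(\tau).
\]
Polar coordinates in $\xi$ and Plancherel's theorem in $s$ show that
\[
\Big\|\int e^{\pm is|D|}P_\nu G(s)\,ds\Big\|\ls\nu^{\frac{n-1}2}\big\|\,\|G(s)\|_\nu\big\|_{L^2_s}.
\]
We use this, \eqref{mink} and the Christ--Kiselev lemma on the part of $G$ with $\nu/8\le\tau\le8\nu$. On the rest we use \eqref{nonres} and $\|P_\nu h\|\ls\nu^{n/2}\|h\|_\nu$. With $\theta=\frac n2-\frac1p-\gamma\in[0,n-1)$, both parts give
\[
\|P_\nu\cR G\|_{L^p_tX}\ls A(S)\big\|K(\nu,\tau)(m(\tau)+\nu)\tau^\gamma\alpha\big\|_{L^2_\tau},\qquad
K=\frac{\nu^{n-1-\theta}\tau^\theta}{(\nu+\tau)\la\tau\ra^n}.
\]
If $n\ge3$, then $K\ls\nu^{n-2}+\nu^{n-1-\theta}$, which is summable in $\nu$. If $n=2$, then $0<\theta<1$, and so $K\ls\min(\nu/\tau,\tau/\nu)^c\la\tau\ra^{-2}$ for some $c>0$. The terms carrying the factor $\nu$ are summable. By the Cauchy--Schwarz inequality the others contribute at most a multiple of
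\[
\sum_{\mu\in2^{\mathbb Z}}m(\mu)\la\mu\ra^{-2}\|\tau^\gamma\alpha\|_{L^2(\mu,2\mu)}\ls\|\tau^\gamma\alpha\|.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
By Lemma \ref{equiv} we have \eqref{res}. The two half waves are handled in the same way, so let $u=e^{-it\Lambda}f$. By density, take $a(\tau)$ smooth and compactly supported in $\tau>0$. Put $G=[\Delta,\beta]u$.

The function $v=\beta u$ solves $(\partial_t^2+L)v=-G$. On a unit interval $I$, \eqref{loc} and Duhamel's formula give, for every $t_0\in I$,
\[
\|v\|_{L^p(I)X}\ls\|(v,\partial_tv)(t_0)\|_{\gamma,\eta}+\int_I\|G\|_{\tilde H^{\gamma-1}_\eta}\,dt.
\]
Average the $p$-th power in $t_0$ and sum over $I$. Since $\gamma-1>-n/2$, \eqref{emb} and \eqref{lp} yield
\begin{equation}\label{near}
\|\beta u\|_{L^p_tX}\ls\|f\|_{\tilde H^\gamma_{\eta+\ep/p}}.
\end{equation}

Next, $(-\Delta-\tau^2)(1-\beta)u_\tau=G_\tau$ on $\R^n$, and $(1-\beta)u_\tau-u^0_\tau$ is outgoing by \eqref{eig}. Therefore
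\begin{equation}\label{rep}
(1-\beta)u_\tau=u^0_\tau+R_0(\tau)G_\tau,\qquad(1-\beta)u=u^0+\cR G,
\end{equation}
where $u^0=\int e^{-it\tau}u^0_\tau\,d\tau$ is a free wave with $\|u^0(0)\|_{\dot H^\gamma}=\|\tau^\gamma a\|=\|f\|_{\tilde H^\gamma_0}$. As $G_\tau$ is supported in $|x|\ge R+1$, Lemma \ref{ut} gives \eqref{G} with $\alpha(\tau)=\|a(\tau)\|$.

When $n=2$ we also need the cancellation condition. On bounded sets and for $\tau\le1$, the kernel of $R_0(\tau)$ is $-\frac1{2\pi}\log\tau+O(1+|\log|x-y||)$. By \eqref{rep}, $R_0(\tau)G_\tau=O(\tau^{1/2}\alpha)$ in $L^2_{loc}$. Hence $|\log\tau|\,|\int G_\tau|\ls\tau^{1/2}\alpha$, as required.

Now \eqref{mink} and Proposition \ref{far} give $\|(1-\beta)u\|_{L^p_tX}\ls A(S)\|f\|_{\tilde H^\gamma_0}$. With \eqref{near}, this proves \eqref{se}.\qed

\medskip\noindent\textbf{Proof of Corollary \ref{leb} for $p=2$.}
Here $n\ge4$ and $\frac12<\gamma<\frac{n-1}2$. Both \eqref{near} and \eqref{rep} remain valid, and \eqref{G} gives $\|G\|_{L^2_tH^{\gamma-1}}\ls\|f\|_{\tilde H^\gamma_0}$. By duality and time reversal, it remains to show that $z=\cR F$ satisfies
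\begin{equation}\label{end}
\|\chi z\|_{L^2_tH^{1-\gamma}}\ls\|F\|_{L^2_tL^{q'}_x}.
\end{equation}
We follow an argument of Metcalfe and Tataru \cite{MT}. Let $z_\nu=P_\nu z$ and $c_\nu=\|P_\nu F\|_{L^2_tL^{q'}_x}$. The endpoint estimates of \cite{KT} and Bernstein's inequality give
\[
\|z_\nu\|_{L^2_tL^q_x}\ls\nu^{2\gamma-1}c_\nu,\qquad\|\nabla_{t,x}z_\nu\|_{L^\infty_tL^2_x}\ls\nu^\gamma c_\nu.
\]
The first bound handles $\sum_{\nu<1}z_\nu$, since $2\gamma>1$. For $\nu\ge1$ use the multiplier $\mathcal M$ with $\varphi=\la x\ra$, for which $\nabla^2\varphi\ge\la x\ra^{-3}$ and $\Delta^2\varphi\le0$. It gives
\[
\|\la x\ra^{-3/2}\nabla z_\nu\|^2_{L^2_{t,x}}\ls\|\nabla_{t,x}z_\nu\|^2_{L^\infty_tL^2_x}+c_\nu\|\mathcal Mz_\nu\|_{L^2_tL^q_x}\ls\nu^{2\gamma}c_\nu^2.
\]
By frequency localization, $\|\chi z_\nu\|_{L^2_tH^s}\ls\nu^{s-1+\gamma}c_\nu$ for every real $s$. Consequently $\|\sum_{\nu\ge1}\chi z_\nu\|^2_{L^2_tH^{1-\gamma}}\ls\sum c_\nu^2$. The Littlewood--Paley inequality for $1<q'\le2$ now gives \eqref{end}.\qed

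\section{Sharpness 1: Strichartz estimates imply local energy decay}

The loss in Theorem \ref{main} is optimal on every domain and for every $p$ and $\gamma$.

\begin{thm}\label{conv}
Let $p,\gamma$ be as in Theorem \ref{main}, and let $\sigma\ge0$. The following are equivalent.

\noindent a) Hypothesis B$_{p\sigma}$ holds.

\noindent b) Whenever $(X,\gamma,0,p)$ is almost admissible with $S=\infty$, solutions with $F=0$ satisfy $\|u\|_{L^p_tX(\R_+\times\Omega)}\ls\|(f,g)\|_{\gamma,\sigma}$.

\noindent c) This estimate holds for $\|h\|_X=\|\chi h\|_{H^\gamma_B}$, for every cutoff $\chi$.
\end{thm}

\begin{proof}
Theorem \ref{main} shows that a) implies b). The seminorms in c) satisfy \eqref{mink} by the free form of \eqref{lp}, and \eqref{loc} by the dual of \eqref{emb}. So b) implies c).

Assume c). We turn a large resolvent into a long-lived solution. Let $\cB=\{|x|<R_1\}$ with $R_1\ge R+3$, let $\tau$ be large, and set $M=\tau\|1_\cB R(\tau)1_\cB\|$. We may assume $M\ge1$. Choose $F$ supported in $\cB$ with $\|F\|=1$, such that $w=R(\tau)F$ has $\tau\|w\|_{L^2(\cB)}\ge M/2$. Fix $N>p\sigma$ and put $T=\min(M,\tau^N)$.

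The equation shows that $|w|_\tau$ is $O(M)$ in $L^2(|x|\le R+2)$. Lemma \ref{mor} with $\varrho=R+1$ then gives $\E_\varrho\ls M+\E_\varrho^{1/2}+\tau^{-N}M^2$, that is, $\E_\varrho\ls M^2/T$. Now
\[
(1-\beta)w=R_0(\tau)G,\qquad G=(1-\beta)F+[\Delta,\beta]w,\qquad\|G\|^2\ls M^2/T.
\]
By \eqref{AH}, $|w|_\tau$ is $O(M)$ in $L^2(|x|<2R_1T)$. Let $v=\psi(x/R_1T)w$, where $\psi$ equals $1$ on the unit ball and is supported in $|x|<2$. Then
\[
\|v\|\approx\|v\|_{L^2(\cB)}\approx M/\tau,\qquad\|(L-\tau^2)v\|\ls1+M/T\ls\tau\|v\|/T.
\]
Hence $\|(\Lambda-\tau)v\|\ls\|v\|/T$. Put $f=1_{[\tau/2,2\tau]}(\Lambda)v$ and $u=e^{-it\Lambda}f$. We have
\[
\|f-v\|\ls\|v\|/\tau,\qquad\|u(t)-e^{-it\tau}f\|\ls(t/T)\|v\|.
\]
Take $\chi=1$ on $\cB$. For $0\le t\le cT$ we get $|\la\chi u(t),\chi f\ra|\gtrsim\|v\|^2$, while $\|\chi f\|_{H_B^{-\gamma}}\ls\tau^{-\gamma}\|v\|$. So $\|\chi u(t)\|_{H^\gamma_B}\gtrsim\tau^\gamma\|v\|$ for these $t$, and c) forces $T^{1/p}\ls\tau^\sigma$. Since $N>p\sigma$, this means $M\ls\tau^{p\sigma}$. Lemma \ref{equiv} gives a).
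\end{proof}

\section{Sharpness 2: Loss for Lebesgue norms under mild trapping}

The norms in Theorem \ref{conv} c) do not see dispersion. In view of \cite{BGH,Laf}, one might hope that for $X=L^q$ no derivative is lost as long as B$_\ep$ holds for every $\ep>0$. Christianson \cite{Chr} showed that a loss occurs for the Schr\"odinger equation under degenerate hyperbolic trapping. There, however, the resolvent itself loses a fixed power. We show that the hope is false.

\begin{thm}\label{ex}
For every $n\ge3$ there is a smooth metric on the exterior $\Omega$ of a ball in $\R^n$, Euclidean outside a compact set, for which the Dirichlet problem has the following properties.

\noindent i) There is $N$ such that $\|\chi R(\lambda)\chi\|\ls\lambda^{-1}(\log\lambda)^N$ for $\lambda\ge2$ and every cutoff $\chi$. In particular B$_\ep$ holds for every $\ep>0$.

\noindent ii) The local estimate \eqref{loc} holds with $\eta=0$ for all exponents in Corollary \ref{leb}.

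\noindent iii) The estimate $\|u\|_{L^p_tL^q_x(\R_+\times\Omega)}\ls\|(f,g)\|_{\gamma,0}$ fails for all exponents in Corollary \ref{leb} with $\frac2p+\frac{n-1}q=\frac{n-1}2$.
\end{thm}

The boundary will be totally geodesic and will carry longer and longer closed geodesics $c_j$. Along $c_j$ the normal direction expands for half a period and contracts by the same amount during the other half, so that beams return to their shape many times. Because the intermediate expansion is exponential in the period, only very high frequencies can follow $c_j$. This keeps the resolvent small.

From now on $x$ is the distance to the boundary and $\eta$ is a momentum variable.

\subsection*{The metric}
Give $\Sigma=S^{n-1}$ the metric of revolution $dy^2+(1+W(y))^{-1}d\omega^2$, where $|y|<3$ and $\omega\in S^{n-2}$. Here $W$ is smooth and even, and
\begin{gather*}
W(0)=-\tfrac14,\qquad W'>0\text{ on }(0,3)\setminus\{1\},\qquad W=(y-1)^3\text{ on }[\tfrac12,\tfrac32],\\
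1+W=(3-y)^{-2}\text{ near }y=3.
\end{gather*}
Let $\phi=\arg(\omega_1+i\omega_2)$, let $\eta,\zeta$ be the momenta of $\partial_y,\partial_\phi$, and let $\ell$ be the total angular momentum. The cometric is $\pp_0=\eta^2+(1+W)\ell^2$, and $\ell^2-\zeta^2$ is a smooth nonnegative quadratic form. On $S^*\Sigma=\{\pp_0=1\}$, the geodesic vector field $H$ preserves $\zeta$ and
\[
E=\eta^2+W\ell^2=1-\ell^2.
\]

Consider geodesics in the two-sphere $\{\omega_1^2+\omega_2^2=1\}$ with $\zeta>0$ and $E=-b\zeta^2$, where $b>0$ is small. They oscillate in $|y|<1$. Their period in $y$ is $\mathcal T(b)/\zeta$, and in one period $\phi$ advances by $\Theta(b)$, where
\[
\mathcal T(b)=\oint\frac{dy}{\sqrt{-W-b}},\qquad\Theta(b)=(1-b)\mathcal T(b)-\oint\sqrt{-W-b}\,dy.
\]
Substituting $1-y=b^{1/3}s$ on $y\ge\frac12$ shows that $\mathcal T(b)=C_0b^{-1/6}$ plus a function smooth at $b=0$, with $C_0>0$. Hence
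\begin{equation}\label{theta}
\Theta(b)\to\infty\quad(b\to0),\qquad\Theta'(b)=(1-b)\mathcal T'-\mathcal T/2\approx-b^{-7/6}.
\end{equation}
For $j\ge j_0$, with $j_0$ large, choose $b_j\le2^{-j}$ so that $\Theta(b_j)/2\pi$ is an odd integer. Let $c_j$ be the geodesic with $b=b_j$ that starts at $y=0$, $\phi=1/j$ with $\eta<0$. It is closed. It crosses a thin band $|y|\le y_1$ in a \emph{downward} arc through $\phi=1/j$ and an \emph{upward} arc through $\phi=\pi+1/j$. Fix $y_1$ so small that $\omega_1>\frac34$ on the downward arcs and $\omega_1<-\frac34$ on the upward ones.

The arcs of $c_j$ are at distance $\gtrsim j^{-2}$ from all the other arcs. So there are $0\le\beta_j\le1$ with disjoint supports of width $O(j^{-2})$, equal to $1$ near the arcs of $c_j$, and with $\|\beta_j\|_{C^k}\ls j^{2k}$. Then $\rho=\sum b_j\beta_j$ is smooth. Take cutoff functions with values in $[0,1]$ as follows:
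\begin{itemize}
\item $\chi_0(y)$ is supported in $|y|<y_1$ and equals $1$ for $|y|\le y_1/2$;
\item $\chi_1(y)\not\equiv0$ is supported in $(-y_1/2,0)$;
\item $\kappa(\omega_1)$ equals $1$ for $\omega_1\ge\frac12$ and $0$ for $\omega_1\le-\frac12$.
\end{itemize}
With $\alpha=\sqrt{-W-\rho}$ on the band, define the nonnegative quadratic form
\[
\qq=\ell^2-\zeta^2+\chi_0\Big[\kappa\big((\eta+\alpha\zeta)^2+\rho^{10}\pp_0\big)+(1-\kappa)(\eta-\alpha\zeta)^2\Big].
\]
Along $c_j$ it equals $\chi_0b_j^{10}$ on the downward arc and vanishes elsewhere. On the other hand,
\begin{equation}\label{damp}
\qq\gtrsim E^{10}\quad\text{on }S^*\Sigma\cap\{|y|\le y_1/2,\ \eta\zeta\le0\}.
\end{equation}
Indeed, on this set $\ell^2-\zeta^2+(\eta-\alpha\zeta)^2\gtrsim1$ and $|E|\ls|\eta+\alpha\zeta|+\rho+(\ell^2-\zeta^2)$.

Let $s_j(y,\phi)$ be the signed distance in the two-sphere to the downward arc of $c_j$. Put
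\[
U=\kappa\chi_1\sum_j\pm b_j^2\beta_j^2s_j^2,\qquad\pp_1=(1+U)\pp_0,
\]
with signs to be chosen later. The $c_j$ are still geodesics for $\pp_1$. On the support of $U$ we have $\chi_0\kappa=1$ and $|U|+|dU|\ls\rho$. So
\begin{equation}\label{U}
|U|+|dU|\ls\qq^{1/10}\quad\text{on }S^*\Sigma.
\end{equation}
Finally let $\zz=\mathsf f(y)\zeta$, where $\mathsf f$ is smooth, odd, negative for $y>0$, and constant near the poles. On $[0,3x_0]\times\Sigma$ we use the cometric
\begin{equation}\label{p}
\pp=\xi^2+2x\xi\zz+(1-Kx^4)\pp_1-x^2\qq,\qquad K=x_0^{-3},
\end{equation}
where $\xi$ is dual to $x$. It is positive definite for small $x_0$, and $|dx|=1$. Along a geodesic $\dot x=\xi+x\zz$, and where $\dot x=0$ we find
\[
\ddot x=x(\zz^2+\qq+\dot\zz)+2Kx^3\pp_1.
\]
Here $|\dot\zz|\ls\pp_1$ uniformly in $x_0$. Thus for small $x_0$ the level sets of $x$ are strictly convex on $[x_0,3x_0]$. In normal coordinates the metric is $dx^2+\g_x$, with $\partial_x\g_x>0$ on that interval. For $R_0$ large we can continue $\g_x$, keeping $\partial_x\g_x>0$, to $(R_0+x)^2$ times the round metric for $x\ge1$. This defines $\g$ outside the ball of radius $R_0$. Lemma \ref{mor} applies to it with $r=R_0+x$ and $r_0=R_0+x_0$.

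Since \eqref{p} is invariant under $(x,\xi)\mapsto(-x,-\xi)$, the double of $\Omega$ carries a smooth metric. The Euclidean estimates hold locally in time for smooth metrics without boundary \cite{MSS,KT}. Odd reflection therefore gives ii).

\subsection*{The resolvent}
Fix a rotation invariant smooth measure on $\Sigma$. Let $P_1$ and $Q$ be the nonnegative divergence form operators with symbols $\pp_1$ and $\qq$ (for $Q$ we take the Friedrichs extension). Let $\Z=\mathsf f(y)D_\phi$ and $\A=\frac12(xD_x+D_xx)$. After conjugation by a smooth positive function, $L$ differs on the collar by a bounded potential from
\[
P=D_x^2+2\Z\A+(1-Kx^4)P_1-x^2Q.
\]

\begin{prop}\label{key}
There is $N$ such that, for large $\lambda$ and all smooth $v$ on $[0,3x_0]\times\Sigma$ that vanish at $x=0$ and near $x=3x_0$,
\[
\lambda\|v\|\le(\log\lambda)^N\|(P-\lambda^2)v\|.
\]
\end{prop}

\begin{proof}
Suppose that $\|v\|=1$ and $\|(P-\lambda^2)v\|\le\lambda(\log\lambda)^{-N}$, and set $\mu=(\log\lambda)^{1-N}$. Call a quantity \emph{small} if it is $O(\mu^c)$ for some $c>0$ independent of $N$. By ellipticity, $\|\nabla v\|\approx\lambda$ and $\|v\|_{H^2}\ls\lambda^2$. By Hardy's inequality $\|v/x\|\ls\lambda$, and so $\||\log x|^kv\|\ls(\log\lambda)^k$ for $k=1,2$.

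\emph{Step 1: the normal direction.} We use functions of the dilation generator as multipliers, in the spirit of Soffer \cite{Sof}. The Mellin transform $\int_0^\infty x^{-1/2-ia}v\,dx$ diagonalizes $\A$. It is holomorphic for $\Im a>-\frac32$ and decays rapidly on horizontal lines. Let $h$ be $a$ or $\operatorname{arcsinh}(a/3)$, both holomorphic in $|\Im a|<3$. Shifting contours gives
\[
x^kh(\A)v=h(\A+ik)x^kv\quad(k=-1,1,2).
\]
Since $D_xx=\A-\frac i2$, it follows that $D_xh(\A)v=h(\A-i)D_xv$. Put $h_k(a)=\Im h(a+ik)$. The operators $\Z\A$ and $P_1$ are symmetric and commute with $h(\A)$. Hence
\begin{multline*}
\Im\la(P-\lambda^2)v,h(\A)v\ra=\|h_1(\A)^{1/2}D_xv\|^2\\
+\|h_1(\A)^{1/2}xQ^{1/2}v\|^2+K\|h_2(\A)^{1/2}x^2P_1^{1/2}v\|^2.
\end{multline*}
Taking $h(a)=a$, we obtain
\begin{equation}\label{s1}
\|D_xv\|+\|x^2\nabla v\|\ls\lambda\mu^{1/2}.
\end{equation}
For the second choice, $h_1,h_2\approx\la a\ra^{-1}$ and $\|h(\A)v\|\ls\log\lambda$. Using also $v/x=(\A-\frac i2)^{-1}D_xv$, we obtain
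\begin{equation}\label{s2}
\|\la\A\ra^{-1/2}D_xv\|^2+\|\la\A\ra^{1/2}(v/x)\|^2+\|\la\A\ra^{-1/2}xQ^{1/2}v\|^2\ls\lambda\mu.
\end{equation}
Therefore $\|Q^{1/4}v\|^2=\la xQ^{1/2}v,v/x\ra\ls\lambda\mu$. Interpolation with $\|Qv\|\ls\lambda^2$ gives
\begin{equation}\label{s3}
\|Q^{1/2}v\|\ls\lambda\mu^{1/3}.
\end{equation}

\emph{Step 2: a measure on $S^*\Sigma$.} Friedrichs' quantization assigns linearly to $a\in C^\infty(S^*\Sigma)$ a first order operator $\operatorname{Op}^+(a)$ on $\Sigma$, with principal symbol $a\sqrt{\pp_0}$, which is nonnegative when $a\ge0$ (see \cite{CdV}). So $\m(a)=\lambda^{-1}\la\operatorname{Op}^+(a)v,v\ra$ is a positive measure. For any first order classical operator $\B$ on $\Sigma$ whose principal symbol restricts to $a$, we have $\la\B v,v\ra=\lambda\m(a)+O(1)$. The error is controlled by finitely many symbol seminorms.

By \eqref{s1}, $\|P_1^{1/2}v\|\approx\lambda$. As $\|P_1v\|\ls\lambda^2$, interpolation gives $\m(1)\approx1$. With $\Lambda_\Sigma=(1+P_1)^{1/2}$ we have $|\la\Lambda_\Sigma^{-1}Qv,v\ra|\ls\|Q^{1/2}v\|$. So $\m(\qq)$ is small by \eqref{s3}. By H\"older's inequality, if $a\geq0$ is bounded and $\m(a)$ is small, the same holds for every positive power of $a$.

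Let $\B$ be symmetric, of order zero on $\Sigma$, with real principal symbol $a$. Then
\[
[P,\B]=[P_1,\B]+2[\Z,\B]\A-Kx^4[P_1,\B]-x^2[Q,\B].
\]
The expectation of the left side is $O(\lambda\mu)$. By \eqref{s1}, those of the last three terms are $O(\lambda\mu^{1/2})$. By \eqref{U} we may then replace $\pp_1$ by $\pp_0$. We conclude that for some fixed $k_0$ and $c>0$,
\begin{equation}\label{inv}
|\m(Ha)|\ls\mu^c\|a\|_{C^{k_0}}.
\end{equation}

\emph{Step 3: concentration on $|y|=1$.} We claim that $\m(d)$ is small, where $d=\eta^2+(|y|-1)^2$.

Suppose that every geodesic issuing from a compact set meets $\{\qq>0\}$. Then that set has small measure: integrate $\qq$ along the flow over a fixed time, and use \eqref{inv}. A geodesic with $E\neq0$ meets $\{y=0,\ \eta\zeta\le0\}$. So by \eqref{damp} the set $|E|\ge\frac1{40}$ has small measure. So does $\{|E|\le\frac1{40},\ |\zeta|\le\frac34\}$, on which $\qq\ge\ell^2-\zeta^2>0$.

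It remains to bound $\m(\theta d)$, where $\theta=\theta(E,\zeta)\ge0$ is smooth and supported in $|E|<\frac1{20}$, $\zeta>\frac12$. The case of negative $\zeta$ is symmetric. On this support $|y|<\frac32$ and $(y,\eta)\ne0$. The angle $\vartheta=-\arg(y+i\eta)$ satisfies there
\[
H\vartheta=\frac{\eta^2+yW'\ell^2/2}{y^2+\eta^2}\approx d\gtrsim|E|.
\]
Given a periodic $\psi\ge0$ with integral $2\pi$, let $\Psi$ be periodic with $\Psi'=1-\psi$.

First take $\psi$ supported close to $\vartheta=\pi/2$, that is, where $y=0$ and $\eta<0$. By \eqref{damp},
\[
H\big(E^{10}\theta\Psi(\vartheta)\big)\ge c\,\theta|E|^{11}-C\qq.
\]
So \eqref{inv} shows that $\m(\theta|E|)$ is small.

Next take $\psi=O(1/\delta)$, supported in $|\vartheta|\le\delta$. On its support $|\eta|\ls\delta$ and $|y-1|^3\ls|W|\ls|E|+\delta^2$, so $d\ls\delta^{4/3}+|E|^{2/3}$. Applying \eqref{inv} to $\theta\Psi(\vartheta)$ gives
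\[
\m(\theta d)\ls\delta^{1/3}+\delta^{-1}\m(\theta|E|^{2/3})+\delta^{-k_0}\mu^c.
\]
Taking $\delta$ to be a small power of $\mu$ proves the claim.

\emph{Step 4: hyperbolicity on $|y|=1$.} Let $\B$ be symmetric with principal symbol $k=\zz/\sqrt{\pp_0}$. We expand
\[
\Im\la(P-\lambda^2)v,(\log x)\B v\ra=O(\lambda\mu).
\]
The term $D_x^2$ contributes $O(|\la D_xv,\B v/x\ra|)$, which is $O(\lambda\mu)$ by \eqref{s2}. Since $[\log x,\A]=i$, the term $2\Z\A$ contributes
\[
\la\B\Z v,v\ra+O(\|\A(\log x)v\|)=\lambda\m(k^2)+O(\lambda\mu^{1/2}).
\]
The terms containing $x^2Q$ and $x^4P_1$ contribute $O(\|x^2\nabla v\|\log\lambda)$. The term $P_1$ contributes at most
\[
\|\Lambda_\Sigma^{-1/2}[P_1,\B]v\|\,\|\Lambda_\Sigma^{1/2}(\log x)v\|\ls\lambda\log\lambda\,\big(\m(\{\pp_1,k\}^2)+\lambda^{-1}\big)^{1/2}.
\]
Here $|\{\pp_1,k\}|\ls d^{1/2}+\qq^{1/10}$. Altogether $\m(k^2)\ls\mu^c\log\lambda$.

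Where $d=\qq=0$ we have $\zeta^2=1$, and so $k^2=\mathsf f(1)^2>0$. By compactness $1\ls k^2+d+\qq$ on $S^*\Sigma$. Thus $1\ls\m(1)\ls\mu^c\log\lambda$. This is false for large $\lambda$ once $c(N-1)>1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{ex} i).}
Let $F$ be smooth, with $\|F\|=1$, and supported in a ball $\cB$ that contains the collar. Let $w=R(\lambda)F$, and let $M$ be the $L^2(\cB)$ norm of $|w|_\lambda$. Lemma \ref{mor} with $\varrho=R_0+2x_0$ gives $\E_\varrho\ls M+\lambda^{-2}M^2$. Multiply $w$ by the conjugating function and by a function of $x$ that equals $1$ for $x\le2x_0$ and vanishes near $3x_0$. Proposition \ref{key} applies to the product, and its gradient is recovered from the equation. We get
\[
M\ls(\log\lambda)^N\big(1+\E_\varrho^{1/2}+M/\lambda\big).
\]
Hence $M\ls(\log\lambda)^{2N}$ for large $\lambda$. Lemma \ref{equiv} gives B$_\ep$ for every $\ep>0$.\qed

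\subsection*{Failure of the lossless estimate}
Along a unit speed geodesic, write the normal Jacobi equation in a parallel orthonormal frame as $\cX''+\mathcal K\cX=0$. Call a complex $(n-1)\times(n-1)$ solution \emph{normalized} if
\[
\cX^T\cX'=\cX'^T\cX,\qquad\cX^*\cX'-\cX'^*\cX=2iI.
\]
The next lemma comes from the Gaussian beam construction of Ralston \cite{Ral}.

\begin{lem}\label{beam}
Suppose that the estimate in Theorem \ref{ex} iii) holds for one such pair $(p,q)$. Then there is $C$ such that
\[
\int_0^T|\det\cX(t)|^{-\frac2{n-1}}dt\le C
\]
for every $T$, every unit speed geodesic $c:[0,T]\to\Omega$ in the interior, and every normalized $\cX$.
\end{lem}

\begin{proof}
The matrix $\Gamma=\cX'\cX^{-1}$ is symmetric, $\Im\Gamma=(\cX\cX^*)^{-1}$, and $\Gamma'+\Gamma^2+\mathcal K=0$. Use Fermi coordinates $(z_0,z')$ near $c(t)$, with $z_0$ the arclength. Let $\Psi(s)=\int e^{is\tau}\psi(\tau)\,d\tau$ with $0\ne\psi\in C_0^\infty((1,2))$. Define
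\[
\Phi=z_0-t+\tfrac12\Gamma(z_0)z'\cdot z',\qquad u_\lambda=\lambda^{\frac{n+1}4}(\det\cX(z_0))^{-1/2}\Psi(\lambda\Phi),
\]
and cut $u_\lambda$ off smoothly to a small neighborhood of $c(t)$. The function $\Psi$ and its derivatives decay rapidly in the closed upper half plane. The eikonal equation holds up to $O(|z'|^3)$, and the transport equation up to $O(|z'|)$. Hence $\|(\partial_t^2+L)u_\lambda\|=O(\lambda^{1/2})$ on $[0,T]$.

Change variables to $\lambda\Re\Phi$ and $(\lambda\Im\Gamma)^{1/2}z'$. As $\lambda\to\infty$, we find
\[
\|\partial_tu_\lambda(t)\|_{L^r}\sim C_r\lambda\big(\lambda^{\frac{n+1}2}/|\det\cX(t)|\big)^{\frac12-\frac1r},\qquad\|L^k\partial_t^lu_\lambda\|\sim C_{k,l}\lambda^{2k+l},
\]
with positive constants independent of $c$, $T$ and $\cX$.

Let $u$ be the exact solution with the Cauchy data of $u_\lambda$. The energy inequality gives $\|\partial_t(u-u_\lambda)\|=O(\lambda^{1/2})$. We have $\gamma=\frac{n+1}2(\frac12-\frac1q)$, so pairing $\partial_tu$ with $\partial_tu_\lambda$ gives
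\[
\|\partial_tu(t)\|_{L^q}\ge(C^{-1}-o(1))\lambda^{1+\gamma}|\det\cX(t)|^{-(\frac12-\frac1q)}.
\]
By interpolation, the Cauchy data of the solution $\partial_tu$ have $\|\cdot\|_{\gamma,0}$ norm at most $(C+o(1))\lambda^{1+\gamma}$. Apply the assumed estimate to $\partial_tu$, let $\lambda\to\infty$, and note that $p(\frac12-\frac1q)=\frac2{n-1}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{ex} iii).}
Regard $c_j$ as a geodesic in $\{x=\xi=0\}$, and put $b=b_j$ and $T=b^{-5}$. The Jacobi equation splits into $n-1$ scalar equations. They correspond to the direction $\partial_x$, the normal to $c_j$ in the two-sphere, and the directions $\omega_3,\dots,\omega_{n-1}$. In each we choose a solution $J$ with $\Im(\bar JJ')=1$. We estimate it at the \emph{good times}, those in $[0,T]$ at which $c_j$ is on its downward arc. The period is $\approx b^{-1/6}$, so the good times have measure $\gtrsim b^{1/6}T$.

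\emph{The direction $\partial_x$.} By \eqref{p}, the linearized flow is $\dot x=\xi+\zz x$, $\dot\xi=-\zz\xi+\qq x$. Let $I(t)=\int_0^t\zz$. The function $y(t)$ is negative in the first half period and changes sign under a shift by half a period. Since $\mathsf f$ is odd, $I$ is periodic and nonnegative. Also $I\ls1$ on the downward arc, outside of which $\qq=0$. Set $x=e^IY$ and $\xi=e^{-I}\Xi$. Then
\begin{equation}\label{zig}
\dot Y=e^{-2I}\Xi,\qquad\dot\Xi=\qq e^{2I}Y,\qquad e^{-2I}\le1,\qquad0\le\qq e^{2I}\ls b^{10}=T^{-2}.
\end{equation}
Take $Y(0)=T^{1/2}$ and $\Xi(0)=iT^{-1/2}$. Gronwall's inequality for $T^{-1/2}|Y|+T^{1/2}|\Xi|$ gives $|Y|\ls T^{1/2}$ on $[0,T]$. So $|J|\ls T^{1/2}$ at the good times.

\emph{The normal in the two-sphere.} For the metric $\pp_0$ there are two natural solutions. One, $J^{(1)}$, is the normal component of the Killing field $\partial_\phi$. It is periodic and has size $\approx1$ on the downward arc. The other, $J^{(2)}$, comes from varying $b$ with the starting point fixed. It has $J^{(2)}(0)=0$ and $|J^{(2)\prime}(0)|\approx1$, and after one period it becomes $J^{(2)}+\Theta'(b)J^{(1)}$.

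Passing to $\pp_1$ adds $\pm b^2\chi_1$ to the curvature along the downward arc, and changes nothing in the other directions. By variation of parameters, the new monodromy matrix $\mathbf M$ in the basis $J^{(1)},J^{(2)}$ has $\|\mathbf M\|\ls|\Theta'(b)|$ and
\[
\operatorname{tr}\mathbf M=2\pm C_jb^2\Theta'(b)+O(b^2),\qquad|C_j|\approx\int\chi_1(J^{(1)})^2dt\approx1,
\]
the integral being taken over that arc. We now choose the sign in $U$ so that the trace is less than $2$. By \eqref{theta}, the eigenvalues are then $e^{\pm i\vartheta}$ with $\vartheta\approx b^{5/12}$. Hence $\|\mathbf M^k\|\ls\|\mathbf M\|/\vartheta\ls b^{-2}$ for all $k$. The solution with $J(0)=1$ and $J'(0)=i$ is therefore $O(b^{-2})$ at the good times.

\emph{The other directions.} The rotations give the solution $J=\zeta^{-1/2}(1+W)^{-1/2}e^{i\phi}$, which is bounded.

The resulting diagonal matrix $\cX$ is normalized, and $|\det\cX|\ls b^{-2}T^{1/2}$ at the good times. Since $\frac2{n-1}\le1$,
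\begin{equation}\label{big}
\int_0^T|\det\cX|^{-\frac2{n-1}}dt\gtrsim b^{1/6}T\cdot b^2T^{-1/2}=b^{-1/3}.
\end{equation}

It remains to move off the boundary. The real solution of \eqref{zig} with $Y(0)=1$ and $\Xi(0)=0$ satisfies $Y\ge1$. So for fixed $j$ and small $\delta>0$, the nearby geodesic with $x(0)=\delta$ and $\xi(0)=0$ has $x(t)=\delta e^IY+O(\delta^2)>0$ on $[0,T]$. By continuity, \eqref{big} holds along it. As $b_j\to0$, this contradicts Lemma \ref{beam}.\qed

\medskip\noindent\textbf{Note.} The exponent $N$ in Theorem \ref{ex} is not optimized. We do not decide whether a resolvent loss of exactly $\log\lambda$ implies the lossless $L^p_tL^q_x$ estimates. Nor do we determine, for a fixed $\ep>0$, the best loss when $X$ is restricted to Lebesgue norms.

\begin{thebibliography}{99}
\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976).
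\bibitem{B98} N. Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. 180 (1998).
\bibitem{B03} N. Burq, \emph{Global Strichartz estimates for nontrapping geometries: about an article by H. Smith and C. Sogge}, Comm. PDE 28 (2003).
\bibitem{BGH} N. Burq, C. Guillarmou and A. Hassell, \emph{Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics}, Geom. Funct. Anal. 20 (2010).
\bibitem{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds II}, Ann. Henri Poincar\'e 3 (2002).
\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).
\bibitem{Chr} H. Christianson, \emph{Near sharp Strichartz estimates with loss in the presence of degenerate hyperbolic trapping}, arXiv:1201.2464.
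\bibitem{CW} H. Christianson and J. Wunsch, \emph{Local smoothing for the Schr\"odinger equation with a prescribed loss}, Amer. J. Math. 135 (2013).
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Ergodicit\'e et fonctions propres du laplacien}, Comm. Math. Phys. 102 (1985).
\bibitem{DV} K. Datchev and A. Vasy, \emph{Propagation through trapped sets and semiclassical resolvent estimates}, Ann. Inst. Fourier 62 (2012).
\bibitem{HMSSZ} K. Hidano, J. Metcalfe, H. F. Smith, C. D. Sogge and Y. Zhou, \emph{On abstract Strichartz estimates and the Strauss conjecture for nontrapping obstacles}, Trans. AMS 362 (2010).
\bibitem{Ik} M. Ikawa, \emph{Decay of solutions of the wave equation in the exterior of several convex bodies}, Ann. Inst. Fourier 38 (1988).
\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem{Laf} D. Lafontaine, \emph{Strichartz estimates without loss outside many strictly convex obstacles}, arXiv:1811.12357.
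\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Scattering Theory}, revised edition, Academic Press, 1989.
\bibitem{M} J. Metcalfe, \emph{Global Strichartz estimates for solutions to the wave equation exterior to a convex obstacle}, Trans. AMS 356 (2004).
\bibitem{MT} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive estimates for variable coefficient wave equations}, Math. Ann. 353 (2012).
\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. D. Sogge, \emph{Local smoothing of Fourier integral operators and Carleson--Sj\"olin estimates}, J. AMS 6 (1993).
\bibitem{Ral} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, MAA Stud. Math. 23 (1982).
\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{Global Strichartz estimates for nontrapping perturbations of the Laplacian}, Comm. PDE 25 (2000).
\bibitem{SSW} H. F. Smith, C. D. Sogge and C. Wang, \emph{Strichartz estimates for Dirichlet-wave equations in two dimensions with applications}, Trans. AMS 364 (2012).
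\bibitem{Sof} A. Soffer, \emph{Monotonic local decay estimates}, preprint, 2011.
\bibitem{V} B. R. Vainberg, \emph{Asymptotic Methods in Equations of Mathematical Physics}, Gordon and Breach, 1989.
\bibitem{Wil} C. H. Wilcox, \emph{Scattering Theory for the d'Alembert Equation in Exterior Domains}, Lecture Notes in Math. 442, Springer, 1975.
\bibitem{Yu} X. Yu, \emph{Generalized Strichartz estimates on perturbed wave equation and applications on Strauss conjecture}, Differential Integral Equations 24 (2011).
\end{thebibliography}
\end{document}
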